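\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Egp}{E^{\rm GP}}
\newcommand{\Eqm}{E^{\rm QM}}

\begin{document}

\title{An Elementary Proof of Bose-Einstein Condensation in the
Gross-Pitaevskii Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieb and Seiringer proved that the ground state of a dilute trapped
Bose gas condenses completely into the minimizer of the
Gross-Pitaevskii functional. We give a short proof under the same
hypotheses, which allow hard cores, infinite range and any value of the
coupling constant. No many-body result is assumed, and the asymptotics
of the energy is obtained along the way. The main step is to smear
Dyson's nearest-neighbor potential and then complete a square in the
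density of the isolated particles.
\end{abstract}

\maketitle

Bose-Einstein condensation (BEC) of a trapped gas in the
Gross-Pitaevskii (GP) limit was established by Lieb and Seiringer
\cite{LS02}. Their letter is brief, but it is the last stage of a long
argument. It reopens the energy lower bounds of \cite{LY98,LSY00},
which involve a division into Neumann boxes, Temple's inequality in each
box, and a minimization over the distribution of the particles among
the boxes. It also needs the separate limits of the kinetic, trap and
interaction energies. In this letter we prove the same theorem, starting
from the Hamiltonian, without any of these steps.

Several other proofs are known. Those of \cite{LS06,NRS} extend to
rotating gases. The first uses path integrals and coherent states; the
second uses a bound on the square of an effective Hamiltonian and the
quantum de Finetti theorem. Methods based on Bogoliubov theory give the
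optimal rate of condensation in a trap \cite{NNRT,BSS}, but exclude hard
cores. The simplified proofs in \cite{H,BBCO,CLN} treat integrable
interactions on a torus or in a box, and the last two reach beyond the
GP limit. A positive condensate fraction for homogeneous hard spheres in
the thermodynamic limit has recently been announced \cite{OAI}; that is
a different statement, and it plays no role here.

The obstacle common to \cite{LS02,LS06,NRS} is the following. A lemma
of Dyson \cite{D57,LY98} replaces the interaction by a softer one, of
range $R$, which acts only between nearest neighbors. To lose nothing by
this restriction one takes $R$ much smaller than the particle spacing
$N^{-1/3}$. On the other hand, Onsager's elementary lower bound
\cite{O39}, obtained by completing a square, needs a pair potential of
positive type whose range is much {\it larger} than $N^{-1/3}$.

Lemma 2 below passes directly from the first situation to the second,
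for any state with bounded kinetic energy per particle. This lemma is,
to our knowledge, the new part of the proof. It combines several ideas
that have precedents. A cutoff to isolated particles appears in
\cite{LS06,NRS}, where a three-body estimate is needed to remove it; we
keep it until the square has been completed. Kinetic energy was used in
\cite{SYZ} to replace the 1D delta interaction by a potential of
positive type, and in \cite{LSS} to bound the number of particles with a
close neighbor. From \cite{LS02} we take the idea of freezing all
particles but one and spending kinetic energy only on a set of small
volume.

We turn to the precise statement, first in 3D. With $\hbar^2/2m=1$, let
\begin{equation}\label{ham}
H=\sum_{i=1}^N\big(-\Delta_i+V(x_i)\big)+\sum_{i<j}v(x_i-x_j),
\end{equation}
understood as a quadratic form on the symmetric functions in
$L^2(\R^{3N})$, and let $\Eqm$ be its ground state energy. The trap $V$
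is locally bounded and $V(x)\to\infty$ as $|x|\to\infty$. Adding a
constant, we arrange that $V\geq1$. The interaction is
$v(x)=a^{-2}v_1(x/a)$, where $v_1:\R^3\to[0,\infty]$ is a fixed
measurable radial function with scattering length $1$. The GP limit is
$N\to\infty$ with $g=4\pi Na>0$ fixed. Constants $C$ do not depend on
$N$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm.

We use the variational definition of the scattering length
(\cite{LY01}, Appendix A). Put
\begin{equation}\label{defe}
e(r)=\inf_f\int_{|x|<r}\big(|\nabla f|^2+\half v|f|^2\big),
\end{equation}
where $f$ runs over the radial $H^1$ functions on the ball that equal
$1$ on its boundary. Then $e(r)=4\pi a_r/(1-a_r/r)$, with $a_r$ the
scattering length of $v$ cut off at radius $r$, and
$a=\lim_{r\to\infty}a_r$. If $e_1$ is the function (\ref{defe}) for
$v_1$, our hypothesis thus reads $e_1(r)\to4\pi$ as $r\to\infty$. By
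scaling, $e(r)=a\,e_1(r/a)$.

(The hypothesis makes $v_1$ integrable outside a ball. Indeed, for all
large $r$ there is an admissible $f$ with $v_1$-energy at most $C$.
Schwarz's inequality gives $|1-f(s)|^2\leq C/s$, so $|f(s)|\geq\half$
for $4C\leq s\leq r$, and $\int_{4C<|x|<r}v_1\leq8C$.)

Let $\Egp$ be the minimum of the GP functional
$$
\int\big(|\nabla\phi|^2+V|\phi|^2+g|\phi|^4\big)
$$
subject to $\|\phi\|=1$. We quote the following one-body facts
(\cite{LSY00}, Sec.~2 and Appendix A). Up to a phase there is a unique
minimizer, from now on called $\phi$. It is strictly positive and
continuous, it tends to zero at infinity, and it satisfies
$h\phi=\mu\phi$, where
\begin{equation}\label{gp}
h=-\Delta+V+2g\phi^2,\qquad \mu=\Egp+g\int\phi^4 .
\end{equation}
Since $V\to\infty$, the operator $h$ has compact resolvent, and since
$\phi>0$, its lowest eigenvalue is $\mu$ and is simple (\cite{RS},
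Secs.~XIII.12 and XIII.14). We write $\mu'>\mu$ for the second
eigenvalue, $q$ for the quadratic form of $h$, and
$P=|\phi\rangle\langle\phi|$.

For a normalized symmetric $\Psi$ and $X=(x_2,\dots,x_N)$, let
$\Psi_X(x)=\Psi(x,X)$. The one-particle density matrix of $\Psi$ is
$\gamma=N\int|\Psi_X\rangle\langle\Psi_X|\,dX$.

{\it THEOREM 1 (Complete Condensation). Fix $g$. For each $N$ let $\Psi$
be a normalized ground state of $H$ or, more generally, a normalized
symmetric function with $\langle\Psi,H\Psi\rangle\leq\Eqm+o(N)$. Then
$$
\lim_{N\to\infty}\Tr\Big|\frac1N\gamma-P\Big|=0 ,
$$
and $N^{-1}\gamma(x,x')\to\phi(x)\phi(x')$ in $L^2(\R^6)$. Moreover,
$\Eqm/N\to\Egp$.}

This contains Theorem 1 of \cite{LS02}. As explained there, the
convergence of the higher density matrices and of the momentum
distribution is a consequence.

Two lengths will be used, one on each side of the particle spacing:
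$$
R=N^{-2/5},\qquad \ell=N^{-1/4}.
$$
We put $\delta=NR^3=N^{-1/5}$. Then $R\leq\ell$, and
\begin{equation}\label{scales}
\delta\to0,\qquad \ell/\delta\to0,\qquad N\ell^3\to\infty .
\end{equation}
Because $R/a\to\infty$, we also have
\begin{equation}\label{two}
\sup_{R/2\leq r\leq R}|Ne(r)-g|\to0,\qquad N\int_{|x|>R}v\to0 .
\end{equation}
Apart from its being radial and nonnegative, this is all we need to know
about $v$. Both energy bounds start from the identity, valid for
symmetric $\Psi$,
\begin{align}\nonumber
\frac1N\langle\Psi,H\Psi\rangle=\int dX\int dx\,
\Big(&|\nabla\Psi_X|^2+V|\Psi_X|^2\\ \label{one}
&+\half\sum_{j\geq2}v(x-x_j)|\Psi_X|^2\Big).
\end{align}

We begin with the upper bound, which is due to \cite{D57,LSY00}. For
completeness we prove it, by the standard estimate for a Jastrow
function \cite{J55}.

{\it THEOREM 2 (Upper Bound on the Energy). For fixed $g$,
$\Eqm/N\leq\Egp+o(1)$.}

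{\it Proof.} Take a function $f$ whose energy in (\ref{defe}) is within
$N^{-2}$ of $e(R)$. Replace it by $\min(|f|,1)$, which does not raise
the energy, and extend it by $1$ to $|x|>R$. With
$w=|\nabla f|^2+\half vf^2$, (\ref{two}) and Schwarz's inequality give
\begin{equation}\label{f}
N\int_{\R^3} w\leq g+o(1),\qquad N\|\nabla f\|_1\leq C\delta^{1/2}.
\end{equation}
Let
$$
\Phi_n=\prod_{i\leq n}\phi(x_i)\prod_{i<j\leq n}f(x_i-x_j).
$$
Integrating $x_{n+1}$ only over the complement of the balls of radius
$R$ around $x_1,\dots,x_n$, we find
$\|\Phi_{n+1}\|^2\geq(1-C\delta)\|\Phi_n\|^2$ for $n<N$. Also
$\Phi_N\leq\Phi_m\otimes\Phi_{N-m}$, since $f\leq1$. Hence, for
$m=1,2,3$, the $m$-particle marginal of $\Phi_N^2/\|\Phi_N\|^2$ is at
most $(1-C\delta)^{-3}\Phi_m^2$.

Now insert $\Phi_N/\|\Phi_N\|$ in (\ref{one}) and expand the square of
$$
\nabla_1\Phi_N=\Phi_N\Big(\frac{\nabla\phi}{\phi}(x_1)
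+\sum_{j\geq2}\frac{\nabla f}{f}(x_1-x_j)\Big).
$$
(On the set where $f=0$ we have $\nabla f=0$ almost everywhere, and we
read $\nabla f/f$ as $0$.) Each term involves at most three particles.
Taking absolute values and using the bound on the marginals, we get
\begin{align*}
(1-C\delta)^3\frac{\Eqm}{N}\leq{}&
\int\big(|\nabla\phi|^2+V\phi^2\big)+N\int\phi^2\,(w*\phi^2)\\
&+2N\|\nabla f\|_1\|\phi\|_\infty^2\|\nabla\phi\|\\
&+N^2\|\nabla f\|_1^2\|\phi\|_\infty^4 .
\end{align*}
By Young's inequality $\int\phi^2(w*\phi^2)\leq\int w\int\phi^4$, and
(\ref{f}) completes the proof. \hfill QED

{\it Outline of Proof of Theorem 1:} We bound (\ref{one}) from below in
three steps. Lemma 1 exchanges $v$, together with the kinetic energy
within distance $R$ of the points of $X$, for a nearest-neighbor
potential of height $O(1/\delta)$.

Lemma 2 shows that the energy of this potential is at least
$2g\int\phi^2\rho-g\int\phi^4-o(1)$, where $\rho$ is the probability
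density of one particle. Because the height is moderate, smearing the
potential over the length $\ell$ costs only $O(\ell/\delta)$. The smeared
potential dominates a pair interaction of positive type among the
isolated particles, so a square can be completed. Only then, in a term
linear in the density, do we use that most particles are isolated.

What remains is the form $q$, with the kinetic energy missing on a set
of volume $O(\delta)$. By Lemma 3 the gap of $h$ survives this loss.
Each particle outside the state $\phi$ therefore costs an energy
$\mu'-\mu$, and Theorem 2 leaves room for only $o(N)$ of them.
{\it (End of Outline.)}

Let $U$ be the uniform probability density on the shell $R/2\leq|x|<R$.
For $X$ consisting of distinct points, define
\begin{align*}
A_X&=\big\{x:\ \min_{j\geq2}|x-x_j|<R\big\},\\
W_X(x)&=U(x-x_{j(x)}),
\end{align*}
where $x_{j(x)}$ is a point of $X$ nearest to $x$. However the points
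are placed,
\begin{equation}\label{size}
|A_X|\leq C\delta,\qquad 0\leq W_X/N\leq C/\delta .
\end{equation}
Put $e_*=\inf_{R/2\leq r\leq R}e(r)$, so that $Ne_*\to g$ by
(\ref{two}). The first lemma and its proof are those of
\cite{D57,LY98,LY01}.

{\it LEMMA 1 (Dyson's Inequality). For $u\in H^1(\R^3)$,
$$
\int_{A_X}|\nabla u|^2+\half\sum_{j\geq2}\int v(x-x_j)|u|^2
\geq e_*\int W_X|u|^2 .
$$}

{\it Proof.} Up to a null set, $A_X$ is the disjoint union of the convex
sets $\{x:|x-x_j|<R,\ j(x)=j\}$. In the $j$th set we keep only the
potential $v(x-x_j)$ and the radial derivative about $x_j$. Fix a
direction $\omega$, let $L$ be the length of the ray $x_j+s\omega$
inside the set, and put $\psi(s)=u(x_j+s\omega)$. For almost every
$\omega$, $\psi(|x|)$ is an $H^1$ function on the ball of radius $L$.
Hence (\ref{defe}) gives, for $R/2\leq r<L$,
$$
\int_0^L\big(|\psi'|^2+\half v|\psi|^2\big)4\pi s^2\,ds
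\geq e_*|\psi(r)|^2 .
$$
Integrate this over $r<L$ against the measure $4\pi r^2U(r)\,dr$, whose
mass is at most $1$. Then average over $\omega$ and sum over $j$.
\hfill QED

For a function $F$ of $(x_1,X)$ we write $\langle F\rangle=\int
F|\Psi|^2$, and we set
$$
T=\int\|\Psi_X\|_{H^1}^2\,dX=1+\|\nabla_1\Psi\|^2 .
$$

{\it LEMMA 2 (Mean-Field Lower Bound). For any sequence of normalized
symmetric functions $\Psi$ with $T\leq C$,
$$
\frac1N\langle W_X(x_1)\rangle\geq
2\langle\phi^2(x_1)\rangle-\int\phi^4-o(1).
$$}

{\it Proof.} Let $\chi$ be the uniform probability density on the ball
$|x|<\ell$, and put
$$
\eta=U*\chi,\qquad k=\eta*\chi .
$$
These are even probability densities supported in $|x|\leq3\ell$. They
satisfy $k*U=\eta*\eta$ and $\int\eta^2\leq\|\chi\|_\infty=C\ell^{-3}$.

(i) {\it Smearing.} Fix $X$ and let $\sigma=|\Psi_X|^2$. Since
$\|\sigma(\cdot-y)-\sigma\|_1\leq|y|\,\|\nabla\sigma\|_1$,
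$$
\|k*\sigma-\sigma\|_1\leq3\ell\|\nabla\sigma\|_1
\leq3\ell\|\Psi_X\|_{H^1}^2 .
$$
We use $\int(k*W_X)\sigma=\int W_X(k*\sigma)$ and (\ref{size}), and
integrate over $X$. This gives
\begin{equation}\label{smear}
\frac1N\langle W_X(x_1)\rangle\geq
\frac1N\langle(k*W_X)(x_1)\rangle-\frac{C\ell}{\delta}\,T .
\end{equation}

(ii) {\it Completing the square.} Fix all of $x_1,\dots,x_N$. Call
particle $j$ isolated if $|x_j-x_i|\geq2R$ for every $i\neq j$,
$1\leq i\leq N$. Let $\theta_j=1$ in that case and $\theta_j=0$
otherwise. If a point $y$ is at distance less than $R$ from an isolated
particle, it is at distance more than $R$ from all the others. Therefore
$$
W_X(y)\geq\sum_{j\geq2}\theta_j\,U(y-x_j)\qquad\text{for all }y .
$$
Convolve with $k$ in the variable $y$, the configuration being fixed.
Then set $y=x_1$ and use $\theta_1\leq1$ to obtain
\begin{equation}\label{pair}
(k*W_X)(x_1)\geq\sum_{j\geq2}\theta_1\theta_j\,(\eta*\eta)(x_1-x_j).
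\end{equation}
Now introduce the smeared density of the isolated particles,
$\nu(y)=N^{-1}\sum_{j=1}^N\theta_j\,\eta(y-x_j)$. It satisfies
$$
\int\nu^2=\frac1{N^2}\sum_{i,j=1}^N\theta_i\theta_j\,
(\eta*\eta)(x_i-x_j),
$$
and the terms with $i=j$ contribute at most $C/(N\ell^3)$. By
(\ref{pair}), the symmetry of $|\Psi|^2$, and
$\nu^2\geq2\nu\phi^2-\phi^4$,
\begin{align}\nonumber
&\frac1N\langle(k*W_X)(x_1)\rangle
\geq\Big\langle\int\nu^2\Big\rangle-\frac{C}{N\ell^3}\\ \label{square}
&\qquad\geq2\big\langle\theta_1\,(\eta*\phi^2)(x_1)\big\rangle
-\int\phi^4-\frac{C}{N\ell^3}.
\end{align}

(iii) {\it Removing the cutoff.} The function $\phi^2$ is bounded and
uniformly continuous, so $\eta*\phi^2\to\phi^2$ uniformly. For fixed
$X$, the set of $x_1$ with $\theta_1=0$ has volume at most $C\delta$.
The inequalities of H\"older and Sobolev thus give
$$
\langle1-\theta_1\rangle\leq C\delta^{2/3}\int\|\Psi_X\|_6^2\,dX
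\leq C\delta^{2/3}\,T .
$$
Hence $\langle\theta_1(\eta*\phi^2)(x_1)\rangle
=\langle\phi^2(x_1)\rangle+o(1)$. The lemma now follows from
(\ref{smear}), (\ref{square}) and (\ref{scales}). \hfill QED

The last lemma concerns one particle only. It takes the place of the
generalized Poincar\'e inequality of \cite{LS02}, and it is an analogue
for the operator $h$ of Corollary 3 in \cite{LSY03}. We give a direct
proof.

{\it LEMMA 3 (Stability of the Gap). There is a function $\eps$, with
$\eps(t)\to0$ as $t\to0$, such that
\begin{align*}
q(u)-\int_A|\nabla u|^2\geq{}&\mu\|u\|^2+(\mu'-\mu)\|(1-P)u\|^2\\
&-\eps(t)\|u\|_{H^1}^2
\end{align*}
for all $u$ with $q(u)<\infty$ and all measurable $A\subset\R^3$ with
$|A|\leq t$.}

{\it Proof.} Define $G=\min(1,\mu'/h)$ by the spectral theorem, and let
$\eps(t)=\sup_{|A|\leq t}\|1_A\nabla G\|$. The operator
$\nabla G=(\nabla h^{-1/2})(h^{1/2}G)$ is compact, because the first
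factor is bounded and the second is compact. If $|A_n|\to0$, then
$1_{A_n}\to0$ strongly, and so $1_{A_n}\nabla G\to0$ in norm. Thus
$\eps(t)\to0$.

Since $0\leq G\leq1$, we have
$$
h-h(1-G)^2\geq hG=\min(h,\mu')=\mu+(\mu'-\mu)(1-P),
$$
which says that
$$
q(u)\geq q(u-Gu)+\mu\|u\|^2+(\mu'-\mu)\|(1-P)u\|^2 .
$$
The potential in $q$ is nonnegative, so
\begin{align*}
q(u-Gu)&\geq\int_A|\nabla u-\nabla Gu|^2\\
&\geq\int_A|\nabla u|^2-2\eps(t)\|\nabla u\|\,\|u\| .
\end{align*}
Combining the last two inequalities proves the lemma. \hfill QED

{\it Proof of Theorem 1.} By (\ref{one}), $V\geq1$ and Theorem 2, we
have $T\leq\langle\Psi,H\Psi\rangle/N\leq C$. Apply Lemma 1 to $\Psi_X$
in (\ref{one}), and add and subtract $2g\langle\phi^2(x_1)\rangle$:
\begin{align*}
\frac1N\langle\Psi,H\Psi\rangle\geq{}&
\int dX\Big[q(\Psi_X)-\int_{A_X}|\nabla\Psi_X|^2\Big]\\
&+e_*\langle W_X(x_1)\rangle-2g\langle\phi^2(x_1)\rangle .
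\end{align*}
Since $Ne_*\to g$ and $\phi$ is bounded, Lemma 2 shows that the second
line is at least $-g\int\phi^4-o(1)$. Let
$$
p=\int\|P\Psi_X\|^2\,dX=\frac1N\langle\phi,\gamma\phi\rangle\leq1
$$
be the fraction of particles in the state $\phi$. By Lemma 3 and
(\ref{size}), the integral in the first line is at least
$\mu+(\mu'-\mu)(1-p)-\eps(C\delta)T$. In view of (\ref{gp}), we have
shown that
\begin{equation}\label{final}
\frac1N\langle\Psi,H\Psi\rangle\geq\Egp+(\mu'-\mu)(1-p)-o(1).
\end{equation}
The left side is at most $\Eqm/N+o(1)$. Comparison with Theorem 2 gives
$\Eqm/N\to\Egp$ and $p\to1$.

Finally, let $D=\gamma/N-P$. Then $\Tr D^2\leq2(1-p)\to0$, which is the
asserted convergence in $L^2(\R^6)$. The operator $D$ has trace zero,
and it has at most one negative eigenvalue because it is nonnegative on
the orthogonal complement of $\phi$. Consequently
$\Tr|D|\leq2\|D\|\leq2(\Tr D^2)^{1/2}\to0$. \hfill QED

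The proof also gives the 2D theorem indicated at the end of
\cite{LS02}. There one fixes $g=4\pi N/|\ln(a^2N)|$, with $a^2N<1$; for
the properties of $\phi$ see \cite{LSY01}. Take $R=N^{-3/5}$,
$\ell=N^{-1/4}$ and $\delta=NR^2=N^{-1/5}$. Uniformly for
$R/2\leq r\leq R$ one has $e(r)=2\pi/(\ln(r/a)+o(1))$ \cite{LY01} and
$\ln(r/a)=2\pi N/g+O(\ln N)$. This is the first statement in
(\ref{two}). The second holds because, in 2D, a finite scattering length
implies that $v_1(x)\ln^2|x|$ is integrable outside a disc \cite{LaS}.
The embedding $H^1\subset L^6$ is still valid. It remains only to
replace $R^3$, $\ell^3$ and the surface area $4\pi r^2$ by $R^2$,
$\ell^2$ and $2\pi r$. In neither dimension does the argument give the
optimal rate of condensation, and we make no claim about rotating gases.

\end{document}
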